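\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\newtheorem{letteredproposition}[letteredtheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
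\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Stability of Kernel Sheaves Uniformly in the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove an analogue of Butler's theorem on kernel bundles for smooth projective varieties of any dimension and characteristic.
  If a torsion-free sheaf is stable on a curve section, then its positive twists have slope stable kernel sheaves.
  As on curves, the twist required does not involve the rank: it is controlled by the regularity, the slope, and the margin by which stability holds on the curve.
  We show that this margin cannot be omitted and that our bound depends on it optimally.
  The main tool is a bound on global sections in which the steep part of a Harder-Narasimhan filtration is discarded.
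\end{abstract}

\maketitle

\section{Introduction}
One of the few ways to make a new stable sheaf from an old one is to take the kernel of an evaluation morphism
\[
  0\to\sM_{\sE}\to H^{0}(\sE)\otimes\sO_{X}\to\sE\to 0.
\]
On a curve of genus $g$, Butler proved that $\sM_{\sE}$ is stable whenever $\sE$ is stable of slope greater than $2g$~\cite[Theorem 1.2]{But94}.
The same bound works in every rank, so the theorem applies at once to unbounded families of bundles.

In higher dimensions, Rekuski proved that a sufficiently positive torsion-free sheaf of rank $1$ has a slope stable kernel sheaf, and asked whether this remains true for stable sheaves of higher rank~\cite[Corollary 4.4 and the end of Section 4]{Rek23}.
On surfaces the answer is yes~\cite{BP23,Mon26b}.
These results differ from Butler's in an essential way: the twist they need depends on the sheaf, or at best on its Hilbert polynomial, and hence on its rank.

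In this article we prove a theorem which is independent of the rank, in every dimension.
Define the \emph{stability gap} of a torsion-free sheaf $\sE$ to be
\[
  \gap_{H}(\sE)=\inf\left\{\mu_{H}(\sE/\sG)-\mu_{H}(\sG)\mid 0\neq\sG\subsetneq\sE\text{ is saturated}\right\}.
\]

\begin{letteredtheorem}[\ref{theorem:main}]
  \label{maintheorem}
  Let $X$ be a smooth, projective variety of dimension $n\geq 2$, and let $H$ be a very ample divisor with sectional genus $g$.
  There are constants $A,a>0$, depending only on $n$, $H^{n}$, and $g$, with the following property.

  Let $\sF$ be a $0$-regular, torsion-free sheaf of any rank, and let $0<\varepsilon\leq 1$.
  Suppose $\sF$ is locally free along a smooth curve section $C$ of $X$ and $\gap(\sF|_{C})\geq\varepsilon$.
  If
  \[
    k\geq A\,\frac{(1+\mu_{H}(\sF))^{2}}{\varepsilon}
  \]
  then $\sM_{\sF(k)}$ is $\mu_{H}$-stable.
  In fact, $\gap_{H}(\sM_{\sF(k)})\geq a\varepsilon/k^{n}$.
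\end{letteredtheorem}

Applied to a single sheaf, Theorem \ref{maintheorem} answers Rekuski's question (Corollary \ref{corollary:asymptotic}).
Its main content, however, concerns families of unbounded rank.
In characteristic $0$, every $(X,H)$ with $g\geq 2$ carries bundles of arbitrarily large rank which satisfy the hypotheses with the same slope and with $\varepsilon=1$ (Proposition \ref{proposition:existence}).
Likewise, if $\pi_{1}(X)$ has Kazhdan's property (T) then one twist works for all irreducible unitary local systems on $X$ (Corollary \ref{corollary:propertyT}).

The gap does not appear in Butler's theorem, but in higher dimensions it must.
In Proposition \ref{proposition:sharp} we construct, on one fixed variety of each dimension $n\geq 2$, stable sheaves of bounded slope and regularity whose kernel sheaves remain unstable until $k$ is about $(n-1)/\varepsilon$.
Thus the literal analogue of Butler's theorem is false, and the factor $1/\varepsilon$ in Theorem \ref{maintheorem} is optimal.

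Our main tool is the following bound on global sections.
Its point is that the factors of $\sK|_{C}$ of large slope do not contribute.

\begin{letteredproposition}[\ref{proposition:filtration}]
  \label{mainproposition}
  Let $0\to\sK\to\sC\to\sE\to 0$ be a short exact sequence of torsion-free sheaves on $X$, and suppose $V\subseteq H^{0}(\sC)$ maps injectively to $H^{0}(\sE)$.
  Let $C$ be a general curve section, let $\mu=\mu^{+}(\sE|_{C})$, and let $\sK_{C}^{t}$ be the part of the Harder-Narasimhan filtration of $\sK|_{C}$ with slopes at least $t$.
  Then, with $d=H^{n}$,
  \[
    \dim V\leq\sum_{0\leq j\leq\mu/d}\binom{j+n-2}{n-2}\,h^{0}\Big(\big(\sC|_{C}/\sK_{C}^{\mu-jd}\big)(-j)\Big).
  \]
\end{letteredproposition}

\subsection*{Outline}
Section 2 collects elementary facts about the stability gap and reviews earlier work.
Section 3 contains Proposition \ref{mainproposition} and the estimates on curves that accompany it.
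We prove Theorem \ref{maintheorem} in Section 4 and give the examples in Section 5.

We begin as in \cite{But94} and \cite{Rek23}.
A saturated subsheaf $\sN\subseteq\sM_{\sE}$ gives a globally generated sheaf $\sC=(H^{0}(\sE)\otimes\sO_{X})/\sN$, and stability amounts to a bound on the sections of $\sC$ in terms of its rank and degree.
The bound of \cite[Proposition 3.5]{Rek23} grows like the $n$th power of the total degree, which is too weak once $\rank(\sE)\geq 2$.
We instead bound each Harder-Narasimhan factor on a curve separately, which gives estimates linear in the rank.

Two difficulties arise.
First, $\sC|_{C}$ may have factors much steeper than $\sE|_{C}$, and these have too many sections.
Proposition \ref{mainproposition} removes them.
Second, in large rank $\sN$ can be an arbitrarily small fraction of $\sM_{\sE}$, or all but an arbitrarily small fraction.
Every error term must therefore vanish to first order at both extremes.
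This is the role of the factors $u(1-u)$ in Section 4.

\subsection*{Notation and Assumptions}
We work over an algebraically closed field $\Bbbk$, of any characteristic unless stated otherwise.
Throughout, $X$ is a smooth, projective variety of dimension $n\geq 2$ and $H$ is a very ample divisor.
We write $d=H^{n}$, $\sE(k)=\sE\otimes\sO_{X}(kH)$, $\deg_{H}(\sE)=c_{1}(\sE)\cdot H^{n-1}$, and $\mu_{H}=\deg_{H}/\rank$.

A \emph{curve section} is a smooth curve $C$ which is the scheme-theoretic intersection of $n-1$ members of $|H|$.
Its genus is $g$, and $\sO_{C}(1)$ has degree $d$.
On a curve we omit $H$ from the notation, and $\mu^{+}$ and $\mu^{-}$ denote the largest and smallest Harder-Narasimhan slopes.
A torsion-free sheaf $\sE$ is locally free along a general curve section, and then $\mu(\sE|_{C})=\mu_{H}(\sE)$.
For $j\geq 0$ we set
\[
  m_{j}=\binom{j+n-2}{n-2},\qquad\text{so that}\qquad\sI_{C}^{j}/\sI_{C}^{j+1}\cong\sO_{C}(-j)^{\oplus m_{j}}\quad\text{and}\quad m_{j}\leq(j+1)^{n-2}.
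\]
A constant is \emph{uniform} if it depends only on $n$, $d$, and $g$.

\section{Generalities on Stability Gaps and Kernel Sheaves}
The three lemmas in this section are standard.
After them we describe what was known about kernel sheaves of higher rank.

\begin{definition}
  The \emph{stability gap} $\gap_{H}(\sE)$ of a nonzero torsion-free sheaf $\sE$ is the infimum of $\mu_{H}(\sE/\sG)-\mu_{H}(\sG)$ over all nonzero, proper, saturated subsheaves $\sG$.
  It is $+\infty$ if $\rank(\sE)=1$.

  If $\sE$ is globally generated, its \emph{kernel sheaf} $\sM_{\sE}$ is the kernel of $H^{0}(\sE)\otimes\sO_{X}\to\sE$.
\end{definition}

A sheaf with positive gap is $\mu_{H}$-stable.
On a curve, the gap is the smallest of the Segre invariants of \cite{Lan83}, suitably normalized.
Bounding it below while the rank grows is an expander condition; Reineke has studied such strengthenings of stability for quiver representations~\cite{Rei24}.

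\begin{lemma}
  \label{lemma:gap}
  Let $\sE$ be a bundle of rank $r$ and slope $\mu$ on a smooth, projective curve, and let $\varepsilon>0$.
  \begin{enumerate}
    \item If $\gap(\sE)\geq\varepsilon$ then every subsheaf of rank $yr$, where $0\leq y\leq 1$, has degree at most $yr(\mu-\varepsilon(1-y))$.
    \item If $\sE$ is stable then $\gap(\sE)\geq 4/r^{2}$.
    \item The condition $\gap(\sE)\geq\varepsilon$ is open in families of bundles on smooth curves.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), pass to the saturation $\sG$ and use $\mu-\mu(\sG)=(1-y)(\mu(\sE/\sG)-\mu(\sG))$; the cases $y=0,1$ are clear.
  For (2), if $\rank(\sG)=s$ then $\mu(\sE/\sG)-\mu(\sG)$ is a positive integer multiple of $1/(s(r-s))$.
  Part (3) follows from properness of the relative Quot scheme, exactly as for openness of stability~\cite[Proposition 2.3.1]{HL10}.
\end{proof}

\begin{lemma}
  \label{lemma:sectionsOnCurves}
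  Let $\sA$ be a semistable bundle of rank $\rho$ and slope $\sigma$ on a smooth, projective curve of genus $g$.
  If $\sigma<0$ then $h^{0}(\sA)=0$.
  If $\sigma\geq 0$ then $h^{0}(\sA)\leq\rho(\lfloor\sigma\rfloor+1)$.
  If $\sigma>2g-2$ then $h^{0}(\sA)=\rho(\sigma+1-g)$.
\end{lemma}
\begin{proof}
  The first claim is immediate from semistability.
  The second follows from the first after twisting down by $\lfloor\sigma\rfloor+1$ points, and the third follows from the first by Serre duality and Riemann-Roch.
\end{proof}

Suppose $\sE$ is torsion-free on $X$ and locally free along a curve section $C$.
Taking leading terms along $C$ gives maps
\[
  H^{0}(\sI_{C}^{j}\sE)\to H^{0}(\sI_{C}^{j}\sE/\sI_{C}^{j+1}\sE)=H^{0}(\sE|_{C}(-j))^{\oplus m_{j}}.
\]
We write $\gamma_{j}(\sE)$ for the dimension of the image.
A nonzero section of $\sE$ vanishes to finite order along $C$, so
\begin{equation}
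  \label{equation:leadingTerms}
  h^{0}(\sI_{C}^{j}\sE)=\sum_{i\geq j}\gamma_{i}(\sE).
\end{equation}
In particular, $H^{0}(\sI_{C}^{j}\sE)=0$ when $jd>\mu^{+}(\sE|_{C})$.

Recall that $\sF$ is \emph{$m$-regular} if $H^{i}(\sF(m-i))=0$ for all $i>0$.
In that case $\sF(m)$ is globally generated and $\sF$ is $(m+1)$-regular~\cite[Lemma 1.7.2]{HL10}.

\begin{lemma}
  \label{lemma:regular}
  Let $\sF$ be torsion-free and $0$-regular, let $\sE=\sF(k)$, and let $C$ be a general curve section.
  Then $\gamma_{j}(\sE)=m_{j}h^{0}(\sE|_{C}(-j))$ for $0\leq j\leq k$.
\end{lemma}
\begin{proof}
  The restriction of a $0$-regular sheaf to a general hyperplane section is $0$-regular, and restriction is surjective on global sections.
  Hence $H^{0}(\sE(-j))\to H^{0}(\sE|_{C}(-j))$ is surjective for $j\leq k$.
  Now multiply by the $m_{j}$ monomials of degree $j$ in the equations of $C$.
\end{proof}

We now recall the results on stability of $\sM_{\sE}$ closest to ours.
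\begin{itemize}
  \item On a curve, $\sM_{\sE}$ is stable if $\sE$ is stable and $\mu(\sE)>2g$.
  This is \cite[Proposition 3.2]{EL92} for line bundles and \cite[Theorem 1.2]{But94} in general.
  \item Sufficiently positive line bundles have stable kernel bundles on surfaces, and on varieties with Picard group $\mathbb{Z}$~\cite[Theorem A, Proposition C]{ELM13}.
  \item If $\sF$ is torsion-free of rank $1$ on any $X$, then $\sM_{\sF(k)}$ is $\mu_{H}$-stable beyond an effective bound on $k$~\cite[Theorem 4.3, Corollary 4.4]{Rek23}.
  \item On a surface, Basu and Pal considered large twists of slope stable bundles~\cite{BP23}.
  Mondal proved that a torsion-free sheaf $\sF$ on a surface is Gieseker stable if and only if $\sM_{\sF(k)}$ is $\mu_{H}$-stable for $k\gg 0$, with a bound depending on the Hilbert polynomial of $\sF$~\cite[Theorem 1.1]{Mon26b}.
  In higher dimensions, \cite[Theorem 1.5]{Mon26b} gives stability provided the kernel sheaves on certain hypersurfaces are semistable.
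  \item Kernel bundles of Ulrich bundles and their twists are studied in \cite{MR26,Mon26a}.
\end{itemize}

The arguments on surfaces in \cite{ELM13,BP23,Mon26b} restrict to curves whose degree grows with $k$ and apply Butler's theorem there.
The last step in \cite{Mon26b} rests on a strict inequality between rational numbers with bounded denominators, and this brings in the rank.
We use only curve sections of the fixed degree $d$, and we use neither Butler's theorem nor any boundedness statement for the sheaves $\sF$.

\section{Bounding Sections Along a Curve}
In this section we prove Proposition \ref{mainproposition} and then estimate the sums which occur in it.

Let $W=H^{0}(\sO_{X}(1))$, let $G$ be the Grassmannian of $(n-1)$-dimensional subspaces of $W$, and let
\[
  Z=\{(x,S)\in X\times G\mid\text{every element of }S\text{ vanishes at }x\}
\]
with projections $q\colon Z\to X$ and $p\colon Z\to G$.
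The morphism $q$ is the Grassmann bundle of $(n-1)$-planes in $\sM_{\sO_{X}(1)}$.

Fix a short exact sequence $0\to\sK\to\sC\to\sE\to 0$ of torsion-free sheaves on $X$.
By Bertini's theorem and the existence of relative Harder-Narasimhan filtrations~\cite[Theorem 2.3.2]{HL10}, there is a dense open $G^{\circ}\subseteq G$ such that the following hold on $Z^{\circ}=p^{-1}(G^{\circ})$.
The morphism $p$ is smooth, and its fibers are curve sections along which $\sK$, $\sC$, and $\sE$ are locally free.
Moreover, there are subbundles $\sK^{t}\subseteq q^{*}\sK$, decreasing in $t\in\mathbb{R}$, whose restrictions $\sK_{C}^{t}$ to each fiber $C$ satisfy
\[
  \mu^{-}(\sK_{C}^{t})\geq t>\mu^{+}(\sK|_{C}/\sK_{C}^{t}).
\]
In Proposition \ref{proposition:filtration}, a general curve section means a fiber over $G^{\circ}$.

Differential operators on $Z$ relative to $X$ act on $q^{*}\sC=\sO_{Z}\otimes_{q^{-1}\sO_{X}}q^{-1}\sC$ through the first factor, and they preserve $q^{*}\sK$.
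We use all such operators in the sense of \cite[16.8]{EGA}, including the divided power operators in positive characteristic.
Their symbols in order $i$ form the bundle $(\Sym^{i}\Omega_{Z/X})^{\vee}$.
For $i=1$, the next lemma is the usual computation behind the Grauert-M\"ulich theorem~\cite[Section 3.1]{HL10}.

\begin{lemma}
  \label{lemma:transversality}
  A local differential operator on $Z^{\circ}$ relative to $X$ of order at most $i$ maps $\sK^{t}$ into $\sK^{t-id}$.
\end{lemma}
\begin{proof}
  We use induction on $i$, the case $i=0$ being trivial.
  If $D$ has order at most $i$ and $f$ is a function, then $[D,f]$ has order at most $i-1$.
  By the inductive hypothesis, the action of operators therefore induces an $\sO_{Z^{\circ}}$-linear morphism
  \[
    (\Sym^{i}\Omega_{Z/X})^{\vee}\otimes\sK^{t}\to q^{*}\sK/\sK^{t-id}.
  \]
  It is enough to show that this morphism of bundles vanishes on each fiber $C=p^{-1}(S)$.

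  We have $T_{Z/X}|_{C}=S^{\vee}\otimes(\sM_{\sO_{X}(1)}|_{C}/(S\otimes\sO_{C}))$.
  By the Koszul complex, $\sM_{\sO_{X}(1)}$ is a quotient of $\bigwedge^{2}W\otimes\sO_{X}(-1)$.
  Hence $\Omega_{Z/X}|_{C}$ is a subbundle of a sum of copies of $\sO_{C}(1)$, and so $(\Sym^{i}\Omega_{Z/X})^{\vee}|_{C}$ is a quotient of a sum of copies of $\sO_{C}(-i)$.
  On $C$, the source of our morphism is thus a quotient of a sum of copies of $\sK_{C}^{t}(-i)$, and has $\mu^{-}\geq t-id$.
  The target has $\mu^{+}<t-id$, so the morphism is zero.
\end{proof}

Counting sections by their order of vanishing along a curve is the idea of the Le Potier-Simpson estimate~\cite[Section 3.3]{HL10}, and of \cite[Lemma 3.2]{Rek23}.
We modify it by measuring the $j$th order of vanishing modulo a piece of the Harder-Narasimhan filtration which grows with $j$.

\begin{proposition}
  \label{proposition:filtration}
  Suppose $V\subseteq H^{0}(\sC)$ maps injectively to $H^{0}(\sE)$.
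  Let $C$ be a general curve section, let $\mu=\mu^{+}(\sE|_{C})$, and set $t_{j}=\mu-jd$.
  There is a filtration $V=V_{0}\supseteq V_{1}\supseteq\cdots$ together with injections
  \[
    V_{j}/V_{j+1}\to H^{0}\Big(\big(\sC|_{C}/\sK_{C}^{t_{j}}\big)(-j)\Big)^{\oplus m_{j}}.
  \]
  The space $V_{j}$ maps into $H^{0}(\sI_{C}^{j}\sE)$, and the induced map $V_{j}\to H^{0}(\sE|_{C}(-j))^{\oplus m_{j}}$ is the leading term along $C$.
  In particular, $V_{j}=0$ for $j>\mu/d$.
\end{proposition}
\begin{proof}
  View $C$ as a fiber of $p$ and let $\fm\subseteq\sO_{Z^{\circ}}$ be its ideal sheaf.
  Define a decreasing filtration of $q^{*}\sC$ on $Z^{\circ}$ by
  \[
    \sR^{j}=\sum_{l=0}^{j-1}\fm^{l}\sK^{t_{l}}+\fm^{j}q^{*}\sC.
  \]
  Choose a local frame $\{e_{b}\}$ of $q^{*}\sC$ adapted to the subbundles $\sK^{t_{0}}\subseteq\sK^{t_{1}}\subseteq\cdots$.
  Let $l(b)$ be the least $l$ with $e_{b}\in\sK^{t_{l}}$, or $\infty$ if there is none.
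  Then $\sR^{j}=\bigoplus_{b}\fm^{\min\{j,l(b)\}}e_{b}$, and therefore
  \begin{equation}
    \label{equation:gradedPieces}
    \sR^{j}/\sR^{j+1}=(\fm^{j}/\fm^{j+1})\otimes\big(\sC|_{C}/\sK_{C}^{t_{j}}\big).
  \end{equation}
  Set $V_{j}=\{v\in V\mid q^{*}v\in H^{0}(Z^{\circ},\sR^{j})\}$, so that $V_{j}/V_{j+1}$ injects into the global sections of (\ref{equation:gradedPieces}).
  We claim that the image lies in the global sections of the subbundle $(\sI_{C}^{j}/\sI_{C}^{j+1})\otimes(\sC|_{C}/\sK_{C}^{t_{j}})$.

  The claim is local on $C=p^{-1}(S)$.
  On a small open set $U\subseteq X$, choose a frame of $\sM_{\sO_{X}(1)}$ whose first $n-1$ members restrict on $C\cap U$ to a basis of $S$.
  This gives a chart $U\times\mathbb{A}^{e}$ of $Z$ in which $q$ is the first projection and the fiber $C$ is $(C\cap U)\times\{0\}$.
  If $z_{1},\ldots,z_{e}$ are the coordinates of $\mathbb{A}^{e}$, then $\fm=\sI_{C}+(z_{1},\ldots,z_{e})$ and
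  \[
    \fm^{j}/\fm^{j+1}=\bigoplus_{|\alpha|\leq j}z^{\alpha}\cdot\sI_{C}^{j-|\alpha|}/\sI_{C}^{j-|\alpha|+1}.
  \]
  Let $v\in V_{j}$, and locally write $q^{*}v=v'+v''$ with $v'\in\sum_{l<j}\fm^{l}\sK^{t_{l}}$ and $v''\in\fm^{j}q^{*}\sC$.
  We must show that for $\alpha\neq 0$ the coefficient of $z^{\alpha}$ in the class of $v''$ in (\ref{equation:gradedPieces}) is zero.

  Let $i=|\alpha|$, so $1\leq i\leq j$, and let $\partial^{(\alpha)}$ be the Hasse derivative, defined by $\partial^{(\alpha)}z^{\beta}=\binom{\beta}{\alpha}z^{\beta-\alpha}$.
  By the Leibniz rule and Lemma \ref{lemma:transversality},
  \[
    \partial^{(\alpha)}\big(\fm^{l}\sK^{t_{l}}\big)\subseteq\sum_{s=0}^{i}\fm^{l-i+s}\sK^{t_{l+s}},
  \]
  where a nonpositive power of $\fm$ means $\sO_{Z^{\circ}}$.
  A summand with $l+s\leq j$ lies in $\sK^{t_{j}}$, while a summand with $l+s>j$ lies in $\fm^{j-i+1}q^{*}\sC$.
  Since $\partial^{(\alpha)}$ kills $q^{*}v$, we get
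  \[
    \partial^{(\alpha)}v''=-\partial^{(\alpha)}v'\in\sK^{t_{j}}+\fm^{j-i+1}q^{*}\sC.
  \]
  On the other hand $\partial^{(\alpha)}v''\in\fm^{j-i}q^{*}\sC$, and we have just shown that its class in $(\fm^{j-i}/\fm^{j-i+1})\otimes(\sC|_{C}/\sK_{C}^{t_{j}})$ vanishes.
  Computing in a frame pulled back from $X$, we see that the part of this class not involving $z$ is the coefficient of $z^{\alpha}$ in the class of $v''$.
  This proves the claim and gives the desired injections.

  Finally, $\sR^{j}$ maps to $\fm^{j}q^{*}\sE$.
  Setting $z=0$ shows that $V_{j}$ maps into $H^{0}(\sI_{C}^{j}\sE)$, compatibly with leading terms.
  The last assertion follows from (\ref{equation:leadingTerms}), because $V$ injects into $H^{0}(\sE)$.
\end{proof}

We next estimate the contribution of one semistable factor to the sum in Proposition \ref{mainproposition}.
The terms with $j$ near $\mu/d$ behave differently from the others, so we cut the sum at an index $\kappa$.

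\begin{definition}
  \label{definition:cut}
  Given a real number $\mu$, an integer $\kappa$ is a \emph{cut} for $\mu$ if $\nu=\mu-\kappa d$ satisfies $2g+1\leq\nu\leq\mu/2$.
  In this case we set
  \[
    P=\sum_{j=0}^{\kappa}m_{j}(\mu-jd+1-g)\qquad\text{and}\qquad L=\nu^{2}(\mu+1)^{n-2}.
  \]
\end{definition}

\begin{lemma}
  \label{lemma:sums}
  There are uniform constants $c_{1},c_{2},\mu_{1}>0$ with the following property.
  Suppose $\mu\geq\mu_{1}$ and $\kappa$ is a cut for $\mu$.
  Let $\sA$ be a semistable bundle of rank $\rho$ and slope $\sigma\geq 0$ on a curve section.
  \begin{enumerate}
    \item If $\sigma\leq\mu$ then
    \[
      \sum_{j=0}^{\kappa}m_{j}h^{0}(\sA(-j))-\rho\leq\rho\sigma\left(\frac{P-1}{\mu}-c_{1}\mu^{n-2}(\mu-\sigma)\right).
    \]
    \item For every $\sigma\geq 0$,
    \[
      \sum_{\substack{j\geq 0\\ \sigma<\mu-jd}}m_{j}h^{0}(\sA(-j))-\rho\leq\rho\sigma\left(\frac{P-1}{\mu}-c_{2}\mu^{n-1}\right).
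    \]
    \item If $\sigma\leq\mu$ then $\sum_{j>\kappa}m_{j}h^{0}(\sA(-j))\leq\rho L$, and this sum is zero if $\sigma\leq\mu/2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Set $B_{0}=g$ and $B_{j}=jd+g-1$ for $1\leq j\leq\kappa$.
  Then $0\leq B_{j}\leq\mu$ and $P-1=\sum_{j=0}^{\kappa}m_{j}(\mu-B_{j})$.
  Let $J$ be the set of integers $j$ with $\mu/4\leq jd\leq\mu/2$.
  These satisfy $j\leq\kappa$.
  For $\mu_{1}$ large there is a uniform $c_{0}>0$ such that
  \begin{equation}
    \label{equation:middleRange}
    \sum_{j\in J}m_{j}\geq c_{0}\mu^{n-1}\qquad\text{and}\qquad\frac{\mu}{5}\leq B_{j}\leq\frac{3\mu}{5}\quad\text{for all }j\in J.
  \end{equation}

  (1) Put $e_{0}=h^{0}(\sA)/\rho-1$ and $e_{j}=h^{0}(\sA(-j))/\rho$ for $j\geq 1$.
  Call $j\leq\kappa$ \emph{special} if $\sigma\geq 1$ and $0\leq\sigma-jd\leq 2g-2$.
  By Lemma \ref{lemma:sectionsOnCurves}, we have $e_{j}\leq 2g$ if $j$ is special, and $e_{j}\leq\max\{\sigma-B_{j},0\}$ otherwise.
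  For $\sigma,B\in[0,\mu]$,
  \[
    \frac{\sigma(\mu-B)}{\mu}-\max\{\sigma-B,0\}=\frac{\min\{\sigma,B\}\,(\mu-\max\{\sigma,B\})}{\mu}\geq\frac{\sigma(\mu-\sigma)\,B(\mu-B)}{\mu^{3}}.
  \]
  Sum this inequality with weights $m_{j}$ and apply (\ref{equation:middleRange}) to obtain
  \[
    \sum_{j=0}^{\kappa}m_{j}e_{j}\leq\sigma\frac{P-1}{\mu}-\frac{4c_{0}}{25}\mu^{n-2}\sigma(\mu-\sigma)+2g\sum_{j\text{ special}}m_{j}.
  \]
  There are at most $2g$ special indices, so the last term is at most $4g^{2}(\mu+1)^{n-2}$.
  If a special index exists then $1\leq\sigma\leq\kappa d+2g-2\leq\mu-1$, and so $\sigma(\mu-\sigma)\geq\mu-1$.
  Thus, for $\mu_{1}$ large, the last term is at most $\frac{2c_{0}}{25}\mu^{n-2}\sigma(\mu-\sigma)$ in all cases.
  This proves (1) with $c_{1}=2c_{0}/25$.

  (2) Take $c_{2}=c_{1}/4$, and note $c_{2}\leq c_{0}/5$.
  A nonzero term of the sum has $jd\leq\sigma<\mu-jd$, and hence $j\leq\kappa$.
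  If $\sigma\leq 3\mu/4$, the result therefore follows from (1).

  If $3\mu/4<\sigma<\mu$ then the indices $j\in J$ occur in (1) but not in (2).
  For these indices Riemann-Roch gives $h^{0}(\sA(-j))\geq\rho(\mu/4+1-g)\geq\rho\mu/5$, provided $\mu_{1}$ is large.
  By (\ref{equation:middleRange}), the left side of (2) is smaller than that of (1) by at least $c_{0}\rho\mu^{n}/5\geq c_{2}\rho\sigma\mu^{n-1}$, as needed.

  If $\sigma\geq\mu$ then the left side of (2) is negative.
  The right side is nonnegative, since $P-1\geq 2c_{0}\mu^{n}/5$ by (\ref{equation:middleRange}).

  (3) Only indices with $\kappa d<jd\leq\sigma$ contribute, and there are none if $\sigma\leq\mu/2$.
  In general there are at most $\nu$ of them.
  For each one, $m_{j}\leq(\mu+1)^{n-2}$ and $h^{0}(\sA(-j))\leq\rho(\nu-d+1)\leq\rho\nu$.
\end{proof}

\begin{remark}
  The condition $\sigma<\mu-jd$ in Lemma \ref{lemma:sums}(2) is what Proposition \ref{proposition:filtration} buys.
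  If we summed over all $j\leq\mu/d$ instead, a factor with $\sigma\gg\mu$ would contribute roughly $\rho\sigma(\mu/d)^{n-1}/(n-1)!$.
  This is about $n$ times the quantity $\rho\sigma(P-1)/\mu$ that stability allows.
\end{remark}

\section{Slope Stability of Kernel Sheaves in Every Rank}
The saving in Lemma \ref{lemma:sums}(1) is proportional to $\rho\sigma(\mu-\sigma)$.
The following lemma bounds the total saving from below, and it is the only place where the size of the gap is used.

\begin{lemma}
  \label{lemma:saving}
  Let $\sE$ be a bundle of rank $r$ and slope $\mu\geq 1$ on a smooth, projective curve, with $\gap(\sE)\geq\varepsilon$ for some $0<\varepsilon\leq 1$.
  Let $\sD\to\sE$ be a surjection from a globally generated bundle, and suppose every Harder-Narasimhan slope of its kernel is negative.
  Set $u=\deg(\sD)/(r\mu)$, and let $\rho_{i}$ and $\sigma_{i}$ be the ranks and slopes of the Harder-Narasimhan factors of $\sD$.
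  Then $0\leq u\leq 1$, $0\leq\sigma_{i}\leq\mu$, and
  \[
    \sum_{i}\rho_{i}\sigma_{i}(\mu-\sigma_{i})\geq\frac{\varepsilon r\mu}{4}\,u(1-u).
  \]
\end{lemma}
\begin{proof}
  The lower bounds on $u$ and $\sigma_{i}$ hold because $\sD$ is globally generated.
  The upper bounds hold because $\sE$ is semistable and the kernel has negative slopes.

  Let $\sG\subseteq\sD$ be the part of the Harder-Narasimhan filtration with slopes greater than $\mu/2$, and define the nonnegative numbers
  \[
    \alpha=\frac{\mu\rank(\sG)-\deg(\sG)}{r\mu},\qquad\beta=\frac{\deg(\sD/\sG)}{r\mu}.
  \]
  Separating the factors of $\sG$ from those of $\sD/\sG$ gives
  \begin{equation}
    \label{equation:alphaBeta}
    \sum_{i}\rho_{i}\sigma_{i}(\mu-\sigma_{i})\geq\frac{r\mu^{2}}{2}(\alpha+\beta).
  \end{equation}

  Suppose the image of $\sG$ in $\sE$ has rank $yr$.
  The kernel of $\sG\to\sE$ has nonpositive degree, so Lemma \ref{lemma:gap}(1) gives $\deg(\sG)\leq yr(\mu-\varepsilon(1-y))$.
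  Since $\rank(\sG)\geq yr$, it follows that
  \[
    \alpha\geq y-\frac{\deg(\sG)}{r\mu}\geq\frac{\varepsilon}{\mu}\,y(1-y).
  \]
  Now $u=\deg(\sG)/(r\mu)+\beta$, so these inequalities show $|u-y|\leq\alpha+\beta$.
  The function $x(1-x)$ is $1$-Lipschitz on $[0,1]$, and hence
  \[
    \alpha+\beta\geq\frac{\varepsilon}{\mu}\big(u(1-u)-(\alpha+\beta)\big).
  \]
  As $\varepsilon\leq\mu$, we find $\alpha+\beta\geq\varepsilon u(1-u)/(2\mu)$.
  Substituting into (\ref{equation:alphaBeta}) finishes the proof.
\end{proof}

\begin{theorem}
  \label{theorem:main}
  There are uniform constants $A,a>0$ with the following property.
  Let $\sF$ be a $0$-regular, torsion-free sheaf on $X$ and let $0<\varepsilon\leq 1$.
  Suppose $\sF$ is locally free along some curve section, and its restriction to that curve has gap at least $\varepsilon$.
  If $k\geq A(1+\mu_{H}(\sF))^{2}/\varepsilon$ then
  \[
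    \gap_{H}(\sM_{\sF(k)})\geq\frac{a\varepsilon}{k^{n}}.
  \]
  In particular, $\sM_{\sF(k)}$ is $\mu_{H}$-stable.
\end{theorem}
\begin{proof}
  Write $\sE=\sF(k)$, $\sM=\sM_{\sE}$, $V=H^{0}(\sE)$, $h=\dim V$, $r=\rank(\sE)$, and $\mu=\mu_{H}(\sE)=\mu_{H}(\sF)+kd$.
  Since $\sF$ is globally generated, $\mu_{H}(\sF)\geq 0$.
  Set $\kappa=k-2g-1$, so that $\nu=\mu-\kappa d=\mu_{H}(\sF)+(2g+1)d$.
  If the uniform constant $A$ is large enough, the bound on $k$ ensures that $\kappa$ is a cut for $\mu$, that $\max\{\mu_{1},1\}\leq\mu\leq 2kd$, and that
  \begin{equation}
    \label{equation:threshold}
    3L\leq\frac{c_{1}}{8}\,\varepsilon\mu^{n-1}.
  \end{equation}

  Let $\sN\subseteq\sM$ be a nonzero, proper, saturated subsheaf.
  Set $\sK=\sM/\sN$ and $\sC=(V\otimes\sO_{X})/\sN$.
  There is a short exact sequence
  \[
    0\to\sK\to\sC\to\sE\to 0,
  \]
  so $\sC$ is torsion-free.
  The composition $V\to H^{0}(\sC)\to H^{0}(\sE)$ is the identity.

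  Choose a general curve section $C$.
  By Lemma \ref{lemma:gap}(3), $\gap(\sE|_{C})\geq\varepsilon$.
  In particular $\sE|_{C}$ is semistable of slope $\mu$.
  Lemmas \ref{lemma:sectionsOnCurves} and \ref{lemma:regular} give $\sum_{j\leq\kappa}\gamma_{j}(\sE)=rP$.
  By (\ref{equation:leadingTerms}), Lemma \ref{lemma:sums}(3), and Lemma \ref{lemma:sectionsOnCurves}, we then have
  \begin{equation}
    \label{equation:sizeOfV}
    0\leq h-rP=\sum_{j>\kappa}\gamma_{j}(\sE)\leq rL\qquad\text{and}\qquad h\leq r(\mu+1)^{n}\leq 2^{n}r\mu^{n}.
  \end{equation}

  Recall that $\sK_{C}^{0}$ is the part of $\sK|_{C}$ with nonnegative slopes, and let $\sD=\sC|_{C}/\sK_{C}^{0}$.
  The surjection $\sD\to\sE|_{C}$ satisfies the hypotheses of Lemma \ref{lemma:saving}.
  Define
  \[
    u=\frac{\deg(\sD)}{r\mu},\qquad v=\frac{\deg(\sK_{C}^{0})}{r\mu},\qquad\theta=\frac{\rank(\sN)}{h-r}.
  \]
  Then $0\leq u\leq 1$, $v\geq 0$, and $0<\theta<1$.
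  Moreover,
  \begin{equation}
    \label{equation:invariantsOfN}
    \deg_{H}(\sN)=-(u+v)r\mu\qquad\text{and}\qquad\rank(\sN)=h-\rank(\sK_{C}^{0})-\rank(\sD).
  \end{equation}

  \emph{Step 1: splitting the count of sections.}
  Apply Proposition \ref{proposition:filtration}.
  For $0\leq j\leq\mu/d$ we have $t_{j}\geq 0$, so there is a short exact sequence
  \[
    0\to\sK_{C}^{0}/\sK_{C}^{t_{j}}\to\sC|_{C}/\sK_{C}^{t_{j}}\to\sD\to 0.
  \]
  Let $z_{j}$ be the dimension of the image of $V_{j}/V_{j+1}$ in $H^{0}(\sD(-j))^{\oplus m_{j}}$.
  The kernel of $\sD\to\sE|_{C}$ has negative slopes, so $H^{0}(\sD(-j))$ injects into $H^{0}(\sE|_{C}(-j))$.
  By the compatibility with leading terms in Proposition \ref{proposition:filtration},
  \begin{equation}
    \label{equation:twoBounds}
    z_{j}\leq\min\{m_{j}h^{0}(\sD(-j)),\,\gamma_{j}(\sE)\}.
  \end{equation}
  Since $h=\sum_{j\leq\mu/d}\dim(V_{j}/V_{j+1})$, Equation (\ref{equation:invariantsOfN}) gives $\rank(\sN)\leq S_{1}+S_{2}+S_{3}$, where
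  \[
    S_{1}=\sum_{0\leq j\leq\mu/d}m_{j}h^{0}\big((\sK_{C}^{0}/\sK_{C}^{t_{j}})(-j)\big)-\rank(\sK_{C}^{0}),\qquad
    S_{2}=\sum_{j=0}^{\kappa}z_{j}-\rank(\sD),\qquad
    S_{3}=\sum_{\kappa<j\leq\mu/d}z_{j}.
  \]

  \emph{Step 2: bounding the three sums.}
  The Harder-Narasimhan factors of $\sK_{C}^{0}/\sK_{C}^{t_{j}}$ are those factors of $\sK_{C}^{0}$ whose slope is less than $\mu-jd$.
  Adding Lemma \ref{lemma:sums}(2) over the factors of $\sK_{C}^{0}$ gives
  \[
    S_{1}\leq vr(P-1)-c_{2}r\mu^{n}v.
  \]
  Next add Lemma \ref{lemma:sums}(1) over the factors of $\sD$.
  By (\ref{equation:twoBounds}) and Lemma \ref{lemma:saving},
  \[
    S_{2}\leq ur(P-1)-\frac{c_{1}}{4}\,\varepsilon r\mu^{n-1}u(1-u).
  \]

  For $S_{3}$ we use both halves of (\ref{equation:twoBounds}).
  The factors of $\sD$ with slope greater than $\mu/2$ have total rank at most $2\deg(\sD)/\mu=2ur$.
  So $S_{3}\leq 2urL$ by Lemma \ref{lemma:sums}(3).
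  We also have $S_{3}\leq h-rP$.
  Together with (\ref{equation:sizeOfV}), these bounds give
  \[
    S_{3}-u(h-rP)\leq\min\{2u,1-u\}\,rL\leq 3u(1-u)\,rL.
  \]

  Add the three estimates, and use (\ref{equation:threshold}) and $r(P-1)\leq h-r$.
  The result is
  \[
    \rank(\sN)\leq(u+v)(h-r)-c_{2}r\mu^{n}v-\frac{c_{1}}{8}\,\varepsilon r\mu^{n-1}u(1-u).
  \]

  \emph{Step 3: comparing slopes.}
  Set $\eta=u+v-\theta$.
  Dividing the last inequality by $h-r\leq 2^{n}r\mu^{n}$, we obtain a uniform constant $0<c_{3}\leq 1$ with
  \[
    \eta\geq c_{3}\left(v+\frac{\varepsilon}{\mu}\,u(1-u)\right).
  \]
  In particular $\eta\geq 0$ and $|\theta-u|\leq\eta+v\leq(1+1/c_{3})\eta$.
  Therefore
  \[
    \eta\geq c_{3}\frac{\varepsilon}{\mu}\left(\theta(1-\theta)-\Big(1+\frac{1}{c_{3}}\Big)\eta\right)\geq c_{3}\frac{\varepsilon}{\mu}\,\theta(1-\theta)-2\eta,
  \]
  and so $\eta\geq c_{3}\varepsilon\theta(1-\theta)/(3\mu)$.
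  Since $\deg_{H}(\sM)=-r\mu$ and $\rank(\sM)=h-r$, Equation (\ref{equation:invariantsOfN}) now gives
  \[
    \mu_{H}(\sM/\sN)-\mu_{H}(\sN)=\frac{r\mu}{h-r}\left(\frac{u+v}{\theta}-\frac{1-u-v}{1-\theta}\right)=\frac{r\mu}{h-r}\cdot\frac{\eta}{\theta(1-\theta)}\geq\frac{c_{3}\varepsilon}{3\cdot 2^{n}\mu^{n}}.
  \]
  As $\mu\leq 2kd$, the theorem holds with $a=c_{3}/(3(4d)^{n})$.
\end{proof}

If we only know that the restriction to a curve is stable, the bound becomes quadratic in the rank.

\begin{corollary}
  \label{corollary:quadratic}
  Let $\sF$ be a $0$-regular, torsion-free sheaf of rank $r\geq 2$ which is locally free along, and stable on, some curve section.
  Then $\sM_{\sF(k)}$ is $\mu_{H}$-stable for all $k\geq\frac{A}{4}r^{2}(1+\mu_{H}(\sF))^{2}$.
\end{corollary}
\begin{proof}
  By Lemma \ref{lemma:gap}(2), we can take $\varepsilon=4/r^{2}$ in Theorem \ref{theorem:main}.
\end{proof}

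The next corollary is the statement asked for at the end of \cite{Rek23}.
It is \cite[Corollary 4.4]{Rek23} in rank $1$, and for surfaces it is contained in \cite[Theorem 1.1]{Mon26b}.

\begin{corollary}
  \label{corollary:asymptotic}
  If $\sF$ is torsion-free and $\mu_{H}$-stable, then $\sM_{\sF(k)}$ is $\mu_{H}$-stable for all $k\gg 0$.
\end{corollary}
\begin{proof}
  By the restriction theorem of Mehta and Ramanathan~\cite[Theorem 4.3]{MR84}, there is $b\geq 1$ such that $\sF$ is stable on a general intersection of $n-1$ members of $|bH|$.
  Suppose $\sF$ is $m$-regular.
  Apply Theorem \ref{theorem:main}, with $bH$ in place of $H$, to the sheaves $\sF(m+nb+i)$ for $0\leq i<b$.
  These are $0$-regular with respect to $bH$.
\end{proof}

\section{Examples and Optimality}
We first give two sources of sheaves of unbounded rank to which Theorem \ref{theorem:main} applies with a single value of $k$.
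The assumption $g\geq 2$ below can always be arranged by replacing $H$ with a multiple.
The proof adapts the infinitesimal argument for the fact that a general bundle on a curve has gap at least $g-1$; see \cite{Lan83} for that fact.

\begin{proposition}
  \label{proposition:existence}
  Assume $\Bbbk$ has characteristic $0$ and $g\geq 2$, and fix a curve section $C$.
  For every $s\geq 1$ there is a $0$-regular bundle $\sF_{s}$ of rank $ns$ on $X$ such that $\mu_{H}(\sF_{s})$ is independent of $s$ and $\gap(\sF_{s}|_{C})\geq g-1$.
  Consequently there is an integer $k_{0}$ such that $\sM_{\sF_{s}(k)}$ is $\mu_{H}$-stable for all $s\geq 1$ and all $k\geq k_{0}$.
\end{proposition}
\begin{proof}
  Choose a smooth divisor $D$ meeting $C$ transversally in a set $\Delta$ of at least $(n+3)(2g-1)$ points.
  Choose $b\geq 1$ such that $H^{0}(\sO_{D}(b))\to H^{0}(\sO_{\Delta}(b))$ is surjective.
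  Since $\dim(D)=n-1$, there is a surjection $\sO_{X}^{\oplus n}\to\sO_{D}(b)$.
  Say its kernel is $m$-regular.

  Let $r=ns$, and let $\sF$ be the kernel of a general morphism $\sO_{X}^{\oplus r}\to\sO_{D}(b)^{\oplus s}$.
  This morphism specializes to a direct sum of $s$ copies of the surjection above.
  Hence it is surjective, and $\sF$ is an $m$-regular bundle whose slope does not depend on $s$.
  We set $\sF_{s}=\sF(m)$.
  By the choice of $b$,
  \[
    \sA=\sF|_{C}=\ker\Big(\sO_{C}^{\oplus r}\to\bigoplus_{x\in\Delta}\Bbbk^{r}/T_{x}\Big)
  \]
  for a general tuple of subspaces $T_{x}\subseteq\Bbbk^{r}$ of codimension $s$.
  It remains to bound $\gap(\sA)$.

  We claim that any $\varphi\in\End(\Bbbk^{r})\otimes H^{0}(\omega_{C})$ with $\varphi(x)T_{x}\subseteq T_{x}$ for all $x\in\Delta$ is scalar.
  This is an open condition on the tuple, so one example suffices.
  Write $\Bbbk^{r}=(\Bbbk^{s})^{n}$ with projections $\pi_{1},\ldots,\pi_{n}$, and let $\alpha,\beta$ generate the algebra $\End(\Bbbk^{s})$.
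  An endomorphism preserving the kernels of the $n+3$ maps
  \[
    \pi_{1},\ \ldots,\ \pi_{n},\qquad\pi_{1}+\cdots+\pi_{n},\qquad\pi_{1}+\alpha\pi_{2},\qquad\pi_{1}+\beta\pi_{2}
  \]
  is block diagonal, has equal blocks, and commutes with $\alpha$ and $\beta$.
  It is therefore scalar.
  Use each of these kernels as $T_{x}$ at $2g-1$ points of $\Delta$.
  A section of $\omega_{C}$ with $2g-1$ zeros vanishes identically, so $\varphi$ preserves all $n+3$ kernels at every point of $C$.
  The claim follows.

  Varying the tuple gives a Kodaira-Spencer map $\bigoplus_{x}\Hom(T_{x},\Bbbk^{r}/T_{x})\to H^{1}(\mathscr{E}nd(\sA))$.
  Represent a tangent vector by germs $\psi_{x}$ of endomorphisms of $\sO_{C}^{\oplus r}$.
  Under Serre duality, its image pairs with $\varphi\in H^{0}(\mathscr{E}nd(\sA)\otimes\omega_{C})$ by $\pm\sum_{x}\operatorname{Res}_{x}\operatorname{tr}(\psi_{x}\varphi)$.
  Thus $\varphi$ annihilates the image exactly when it is regular as an endomorphism-valued form on $\sO_{C}^{\oplus r}$.
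  Such a $\varphi$ preserves each $T_{x}$, so it is scalar.
  In particular, for every nonzero proper subbundle $\sG\subseteq\sA$, no nonzero element of $\Hom(\sA/\sG,\sG\otimes\omega_{C})$ annihilates the image.
  In other words, the induced map from the tangent space to $H^{1}(\sG^{\vee}\otimes\sA/\sG)$ is surjective.

  Suppose $\gap(\sA)<g-1$ for general tuples.
  Only finitely many ranks and degrees can witness this.
  By generic smoothness of the relative Quot scheme, for a general tuple some witness $\sG$ deforms in every tangent direction.
  The surjection above is then zero, so $H^{1}(\sG^{\vee}\otimes\sA/\sG)=0$.
  By Riemann-Roch, $\mu(\sA/\sG)-\mu(\sG)\geq g-1$, which is a contradiction.
  The last assertion is Theorem \ref{theorem:main} with $\varepsilon=1$.
\end{proof}

The next result applies, for instance, to compact quotients of irreducible bounded symmetric domains of rank at least $2$.

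\begin{corollary}
  \label{corollary:propertyT}
  Assume $\Bbbk=\mathbb{C}$ and $\pi_{1}(X)$ has property (T).
  There is an integer $k_{0}$ such that, for the flat bundle $\sE_{\tau}$ of every finite-dimensional irreducible unitary representation $\tau$ of $\pi_{1}(X)$, the kernel bundle $\sM_{\sE_{\tau}(k)}$ is $\mu_{H}$-stable for all $k\geq k_{0}$.
\end{corollary}
\begin{proof}
  By Nakano vanishing, $H^{i}(\sE_{\tau}(t))=0$ for $i>0$ whenever $tH-K_{X}$ is ample.
  So there is an $m$, independent of $\tau$, such that $\sE_{\tau}(m)$ is $0$-regular.
  Its slope is $md$.
  By Theorem \ref{theorem:main}, it suffices to bound the gap of $\sE_{\tau}$ on a fixed curve section $C$ from below.

  By the Lefschetz theorem, $\pi_{1}(C)\to\pi_{1}(X)$ is surjective.
  The representation of $\pi_{1}(X)$ on trace-free endomorphisms of $\tau$ has no invariant vectors.
  By property (T), some member of a fixed finite generating set of $\pi_{1}(C)$ moves each unit vector by an amount bounded below independently of $\tau$.
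  Fix a K\"ahler metric of volume $1$ on $C$.
  Sunada's theorem~\cite[Theorem 1]{Sun89} bounds the bottom of the spectrum of a twisted Laplacian below by a constant times the square of this displacement.
  Hence there is $\lambda>0$, independent of $\tau$, such that $\int_{C}|\nabla f|^{2}\geq\lambda\int_{C}|f|^{2}$ for every smooth trace-free endomorphism $f$ of $\sE_{\tau}|_{C}$.

  Let $r=\rank(\sE_{\tau})$, let $\sG\subseteq\sE_{\tau}|_{C}$ be a subbundle of rank $0<s<r$, and let $\pi$ be the orthogonal projection onto $\sG$.
  By the Chern-Weil formula, $-\deg(\sG)=c\int_{C}|\nabla\pi|^{2}$ for an absolute constant $c>0$.
  Taking $f=\pi-\frac{s}{r}\operatorname{id}$ gives $-\deg(\sG)\geq c\lambda s(r-s)/r$.
  This says $\mu(\sE_{\tau}|_{C}/\sG)-\mu(\sG)\geq c\lambda$, as required.
\end{proof}

We now show that the dependence on $\varepsilon$ in Theorem \ref{theorem:main}, and on $r$ in Corollary \ref{corollary:quadratic}, has the correct order.

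\begin{proposition}
  \label{proposition:sharp}
  Let $B$ be a smooth, projective curve of genus $g\geq 2$ and let $\mathscr{L}$ be a line bundle on $B$ of degree $\ell\geq 2g+1$.
  Let $X=B\times\mathbb{P}^{n-1}$ with $\sO_{X}(1)=\mathscr{L}\boxtimes\sO(1)$.
  For every $s\geq 1$ there is a $\mu_{H}$-stable, $(n+1)$-regular, torsion-free sheaf $\sF$ on $X$ of rank $2s+1$ and degree $2$ such that
  \begin{enumerate}
    \item the gap of $\sF$ on a general curve section is $\varepsilon=1/(s(s+1))$, and
    \item $\sM_{\sF(k)}$ is not $\mu_{H}$-semistable for $n+1\leq k\leq(n-1)(1/\varepsilon-1)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Choose stable bundles $\sA'$ and $\sA''$ on $B$ of degree $1$ and of ranks $s+1$ and $s$.
  By Riemann-Roch there is a nonsplit extension $0\to\sA'\to\sA\to\sA''\to 0$.
  Every proper subsheaf of $\sA'$ or $\sA''$ has nonpositive degree.
  So a proper subsheaf of $\sA$ of positive degree has degree $1$, and it either contains $\sA'$ or surjects onto $\sA''$.
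  Because the extension is nonsplit, its rank is at least $s+1$.
  Hence $\sA$ is stable.
  As in Lemma \ref{lemma:gap}(2), its gap is at least $1/(s(s+1))=\varepsilon$, and $\sA'$ attains this value.

  Let $\pi\colon X\to B$ be the projection and let $Y=\{b\}\times\mathbb{P}^{n-2}$ for some $b\in B$.
  Define $\sF$ to be the kernel of $\pi^{*}\sA\to(\pi^{*}\sA'')|_{Y}$.
  It is an extension
  \[
    0\to\sF'\to\sF\to\sF''\to 0,\qquad\sF'=\pi^{*}\sA',\quad\sF''=\pi^{*}\sA''\otimes\sI_{Y}.
  \]
  A general curve section is the graph of a morphism $B\to\mathbb{P}^{n-1}$ and misses $Y$.
  The restriction of $\sF$ to it is $\sA$.
  This proves (1), and shows that $\sF$ is $\mu_{H}$-stable of degree $2$.

  By the K\"unneth formula and the Koszul resolution of $\sI_{Y}$, the sheaves $\sF'(k)$ and $\sF''(k)$ have no higher cohomology for $k\geq 1$.
  Hence $\sF'$, $\sF$, and $\sF''$ are $(n+1)$-regular.
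  For $k\geq n+1$ we obtain a short exact sequence
  \[
    0\to\sM_{\sF'(k)}\to\sM_{\sF(k)}\to\sM_{\sF''(k)}\to 0.
  \]
  Write $\sigma=\mu(\sA')$, so $\mu(\sA'')=\sigma+\varepsilon$.
  Also write $N=\binom{k+n-1}{n-1}$ and $N'=\binom{k+n-2}{n-2}$.
  Then
  \[
    \mu_{H}(\sM_{\sF'(k)})=\frac{-(\sigma+kd)}{(\sigma+k\ell+1-g)N-1},\qquad
    \mu_{H}(\sM_{\sF''(k)})=\frac{-(\sigma+\varepsilon+kd)}{(\sigma+\varepsilon+k\ell+1-g)N-N'-1}.
  \]
  The first slope is strictly larger than the second whenever $\varepsilon N\leq N'$.
  Since $N/N'=(k+n-1)/(n-1)$, this holds for $k\leq(n-1)(1/\varepsilon-1)$, which proves (2).
\end{proof}

We close with what the method does not give.
The gap in Theorem \ref{theorem:main} is measured on a curve section, and we do not know whether a lower bound on $\gap_{H}(\sF)$ itself would suffice.
We do not know whether the quadratic dependence on $\mu_{H}(\sF)$ is optimal, nor whether property (T) is needed in Corollary \ref{corollary:propertyT}.
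Finally, the stable sheaves produced here have large rank.
They say nothing about the existence of stable bundles of small rank, such as rank $2$ on $\mathbb{P}^{7}$, which is the problem that opens \cite{Rek23}.

\end{document}
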